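\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The Lefschetz range for equivariant formality]{The exact Lefschetz range for equivariant formality of Hamiltonian transversely symplectic foliations}
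\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act in a Hamiltonian fashion on a compact transversely symplectic foliation. Suppose that the Lefschetz maps centred at a degree $p$ are injective in positive degrees, and that those centred at a degree $q$ are surjective. We show that this forces equivariant formality for all groups if and only if $q\le p$, and for all semisimple groups if and only if $q\le p+2$. This extends a theorem of Lin--Yang, whose canonical isomorphism we also characterize cohomologically. Without a Lefschetz hypothesis, equivariant formality fails for every non-trivial group, even for clean actions on flows with finite-dimensional basic cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Kirwan \cite{Ki84} and Ginzburg \cite{Gi87} proved that every Hamiltonian action of a compact connected Lie group $G$ on a compact symplectic manifold is equivariantly formal. The equivariant basic cohomology of Goertsches--T\"oben \cite{GT10} makes it possible to look for the same phenomenon on the leaf space of a foliation. It was found on $K$-contact manifolds by Goertsches--Nozawa--T\"oben \cite{GNT12} and Casselmann \cite{Ca16}. More recently, Lin--Wang \cite{LW24} developed equivariant Morse theory on Riemannian foliations. Their Kirwan injectivity theorem yields equivariant formality whenever the foliation is Riemannian (see Remark \ref{riem}).

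For foliations that need not be Riemannian, the best result we know of is due to Lin--Yang \cite[Theorem 1.1]{LY16}. Building on the symplectic Hodge theory of Lin--Sjamaar \cite{LS03}, they constructed a canonical isomorphism
\[
H_G(M,\F)\cong S(\fg^*)^G\otimes H(M,\F)
\]
for every Hamiltonian action on a compact transversely symplectic foliation $(M,\F,\omega)$ with the transverse hard Lefschetz property. Applications are given in \cite{LY19}.

The theorem of Kirwan and Ginzburg has no Lefschetz hypothesis, which raises the question \emph{how much of the transverse hard Lefschetz property is really needed}. One might expect that none is, at least for the clean actions of \cite{LS17}, since the components of their moment maps are Morse--Bott functions with even indices. In this article we show that the hypothesis can be weakened but not removed, and we determine the exact range within the following family of conditions.

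Let $L$ be multiplication by $[\omega]$ on $H(M,\F)$, and let $p,q$ be positive integers. We say that $(M,\F,\omega)$ has \emph{Lefschetz type} $(p,q)$ if
\begin{align}
L^k&:H^{p-k}(M,\F)\to H^{p+k}(M,\F) &&\text{is injective for } 0<k<p,\label{inj}\\
L^k&:H^{q-k}(M,\F)\to H^{q+k}(M,\F) &&\text{is surjective for all } k>0.\label{surj}
\end{align}
Type $(p,q)$ implies type $(p,q+1)$. Every foliation of codimension $2n>0$ has type $(1,2n)$, and the transverse hard Lefschetz property implies type $(n,n)$.

\begin{thm}[Theorems \ref{formality} and \ref{sharp}]\label{main1}
Consider Hamiltonian actions of compact connected Lie groups on compact transversely symplectic foliations of Lefschetz type $(p,q)$.
\begin{itemize}
\item[a)] All such actions are equivariantly formal if and only if $q\le p$.
\item[b)] All such actions of semisimple groups are equivariantly formal if and only if $q\le p+2$.
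\end{itemize}
For $p\ge2$, both statements also hold within the class of clean actions, and then injectivity on $H^1(M,\F)$ may be omitted from \eqref{inj}.
\end{thm}

Here $p$ and $q$ need not be related to the codimension, and no tautness or finite dimensionality is assumed. For clean torus actions we need even less injectivity, and in that form the result also contains the Kirwan--Ginzburg theorem (Corollary \ref{PD}). When the Lefschetz maps centred at some degree are all bijective, we obtain a canonical isomorphism, characterized by one commutation relation in cohomology (Theorem \ref{canonical}). It coincides with the Hodge theoretic isomorphism of \cite{LS03,LY16} when the latter is defined. Hence that isomorphism depends only on the class of $\omega$.

The examples behind the ``only if'' statements come from a surgery that collapses a Lagrangian $S^{m-1}\times S^1$ in a symplectic manifold to a point. The resulting singular space has the same cohomology as the basic complex of a transversely symplectic flow on a closed manifold. By a flow we mean a foliation with one-dimensional leaves. The same surgery gives the following result.

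\begin{thm}[Theorems \ref{everyG} and \ref{onemap}]\label{main2}
\leavevmode
\begin{itemize}
\item[a)] Every non-trivial compact connected Lie group has a clean Hamiltonian action on a compact transversely symplectic flow that is not equivariantly formal.
\item[b)] Let $1\le k\le n$. There is a Hamiltonian circle action on a compact transversely symplectic flow of codimension $2n$ that is not equivariantly formal, although $L^j:H^{n-j}(M,\F)\to H^{n+j}(M,\F)$ is bijective for $j\ne k$ and injective for $j=k$. It is clean if $k<n$.
\end{itemize}
In all these examples the basic cohomology is finite-dimensional.
\end{thm}

The use of primitive classes to make a spectral sequence degenerate goes back to Blanchard \cite{Bl56} and Deligne \cite{De68}. Haller \cite{Ha04} observed, for Hamiltonian fibrations, that a weaker Lefschetz condition suffices once the lowest differentials vanish. The positive half of Theorem \ref{main1} combines these ideas with a restriction, coming from the moment map, on the image of the first differential. The linear algebra in Theorem \ref{canonical} is that of Deligne's third splitting \cite{De94,dC13}.

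Two questions are not settled here. The bound in Theorem \ref{main1} b) is attained by $SU(2)$, but we do not determine the best bound for each individual simple group. We also do not know whether basic Poincar\'e duality alone implies equivariant formality.

The plan of the paper is as follows. Section \ref{prelim} collects the background. In Section \ref{positive} we prove equivariant formality and study canonical extensions. In Section \ref{surgery} we construct the flows. In Section \ref{examples} we give the examples and complete the proofs of Theorems \ref{main1} and \ref{main2}.

\section{Hamiltonian actions on transversely symplectic foliations}\label{prelim}

This section fixes the notation; see \cite{GS99,LY16} for more detail. Throughout, $M$ is a closed connected manifold, $\omega$ is a closed $2$-form of constant rank $2n>0$, and $\F$ is the foliation tangent to $\ker\omega$. A form is \emph{basic} if it is killed by contraction and Lie derivative along all vector fields tangent to $\F$. The basic forms make up a differential graded algebra $\Omega(M,\F)$, whose cohomology we write as $H=H(M,\F)$.

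Let $G$ be a compact connected Lie group with Lie algebra $\fg$. An action of $G$ on $M$ preserving $\omega$ is \emph{Hamiltonian} if there is an equivariant map $\Phi:M\to\fg^*$ with $d\Phi^\xi=\iota(\xi)\omega$ for all $\xi\in\fg$. The critical points of $\Phi^\xi$ are then the points at which the vector field $\xi_M$ is tangent to $\F$.

\begin{defn}[\cite{LS17,LY19}]\label{clean}
The action is \emph{clean} if there is an ideal $\fn\subset\fg$ such that
\[
\{\xi\in\fg\mid \xi_M(x)\in T_x\F\}=\fg_x+\fn\qquad\text{for all }x\in M,
\]
where $\fg_x$ is the isotropy algebra. We call $\fn$ a \emph{null ideal}. The action is \emph{leafwise nontangent} if one can take $\fn=0$.
\end{defn}

\begin{thm}[{\cite[Section 3.4]{LS17}}]\label{MB}
For a clean Hamiltonian action, each $\Phi^\xi$ is a Morse--Bott function whose critical manifolds have even index.
\end{thm}

The \emph{equivariant basic cohomology} $H_G=H_G(M,\F)$ is the cohomology of
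\[
\Omega_G=[S(\fg^*)\otimes\Omega(M,\F)]^G,\qquad (d_G\alpha)(\xi)=d\alpha(\xi)-\iota(\xi)\alpha(\xi).
\]
It is a module over $R=S(\fg^*)^G$, and $\omega+\Phi$ is $d_G$-closed. Let $R_r$ be the space of homogeneous invariant polynomials of degree $r$. Note that $R_1=0$ if $G$ is semisimple. The action is \emph{equivariantly formal} if $H_G\cong R\otimes H$ as graded $R$-modules.

The filtration by polynomial degree gives a multiplicative spectral sequence with
\begin{equation}\label{ss}
E_1=R\otimes H\ \Longrightarrow\ H_G
\end{equation}
(see \cite[Section 3]{LY16}). Its differential $d_r$ raises the polynomial degree by $r$ and lowers the form degree by $2r-1$. If all $d_r$ vanish, then $H_G\to H$ is onto, and every graded linear section extends to an isomorphism $R\otimes H\to H_G$.

Conversely, an action is not equivariantly formal if $H_G$ has $R$-torsion. For circle actions we use the following test.

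\begin{lem}\label{test}
Let $G=S^1$ with generator $\xi$, and let $\alpha$ be a closed invariant basic form. If $\iota(\xi)\alpha$ is non-zero in $H$, then $H_G$ has torsion.
\end{lem}

\begin{proof}
Write $R=\R[u]$ with $u(\xi)=1$. The form $\iota(\xi)\alpha$ is $d_G$-closed, and its class in $H_G$ is non-zero because its image in $H$ is. Moreover $u\,\iota(\xi)\alpha=-d_G\alpha$.
\end{proof}

Finally we record how Lefschetz types will be computed. For $a\le b$ of the same parity, the \emph{string} $[a,b]$ is the cyclic graded $\R[L]$-module that is one-dimensional in degrees $a,a+2,\dots,b$ and zero otherwise. Its \emph{centre} is $(a+b)/2$. A string whose centre lies between $p$ and $q$ satisfies \eqref{inj} and \eqref{surj}, and hence so does any iterated extension of such strings. By the Clebsch--Gordan rule, the tensor product of strings with centres $c$ and $c'$ is a sum of strings with centre $c+c'$. If $Y$ is a closed symplectic manifold, then $M\times Y$ is transversely symplectic with basic cohomology $H\otimes H(Y)$, by the Mayer--Vietoris argument for a finite good cover of $Y$. In particular, multiplying by $\CP^l$ raises all centres by $l$.

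\section{Equivariant formality and canonical extensions}\label{positive}

In this section we prove the positive results. We start by describing the first obstruction to equivariant formality.

\begin{lem}\label{first}
Suppose that \eqref{ss} does not degenerate, and let $d_r$ be its first non-zero differential. Then $R_r\neq0$, and there are $\xi\in\fg$ and a non-zero derivation $D$ of $H$ of degree $1-2r$ such that
\begin{itemize}
\item[a)] $D$ commutes with $L$;
\item[b)] every class in the image of $D$ is represented by a closed form $\beta=\iota(\xi)\gamma$ with $\gamma$ basic.
\end{itemize}
\end{lem}

\begin{proof}
We have $E_r=R\otimes H$, and $d_r$ is an $R$-linear derivation. It is therefore determined by its restriction $H\to R_r\otimes H$, which is non-zero. Evaluation at a suitable $\xi$ gives a non-zero derivation $D$. Since $\omega+\Phi$ is $d_G$-closed, $D[\omega]=0$, which proves a).

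For $a\in H$ there are $\alpha_i\in\Omega_G$, homogeneous of polynomial degree $i$, such that $[\alpha_0]=a$ and $d_G(\alpha_0+\dots+\alpha_{r-1})$ is homogeneous of polynomial degree $r$. The last form represents $d_ra$, and its value at $\xi$ is $-\iota(\xi)\alpha_{r-1}(\xi)$. This proves b).
\end{proof}

For an abelian subalgebra $\fk\subset\fg$, let $H_\fk(M)$ be the cohomology of the Cartan complex $S(\fk^*)\otimes\Omega(M)^\fk$, in which the forms are not required to be basic. If the action is clean with an abelian null ideal $\fn$, then basic forms are $\fn$-invariant and $\fn$-horizontal. This gives a ring homomorphism $H(M,\F)\to H_\fn(M)$, and we set
\[
K=\ker\bigl(H(M,\F)\to H_\fn(M)\bigr).
\]
For $\fn=0$ the target is the de Rham cohomology of $M$.

\begin{lem}\label{image}
Let $D$ be as in Lemma \ref{first}.
\begin{itemize}
\item[a)] The image of $D$ is zero in degree $0$.
\item[b)] If the action is clean, the image of $D$ is zero in degree $1$.
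\item[c)] If the action is clean with an abelian null ideal, the image of $D$ lies in $K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\beta=\iota(\xi)\gamma$ be as in Lemma \ref{first}. Since $\gamma$ is basic, $\beta$ vanishes at every critical point of $\Phi^\xi$. Such points exist because $M$ is compact. If $\beta$ has degree $0$, it is constant, and a) follows.

Suppose that the action is clean. By Theorem \ref{MB}, $M$ is obtained up to homotopy from the critical manifolds of index zero by attaching cells of dimension at least two. So a closed $1$-form $\beta$ that vanishes on the critical set equals $df$ for some function $f$. This function is basic because $df$ is. This proves b).

For c) we use the argument of Atiyah--Bott \cite{AB83} and Kirwan \cite{Ki84}. If $\xi\in\fn$ then $\beta=0$, so assume $\xi\notin\fn$. An abelian ideal of $\fg$ is central. Hence $\fk=\fn\oplus\R\xi$ is abelian, and the closure $T$ of $\exp\fk$ is a torus preserving $\Phi^\xi$. The form $\beta$ is closed and $\fk$-horizontal, so it defines a class in $H_\fk(M)$. This class restricts to zero on the critical set. It is therefore enough to show that restriction to the critical set is injective on $H_\fk(M)$.

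Let $C$ be a connected critical manifold, and let $x\in C$ lie on a principal $T$-orbit of $C$. By cleanness, some $\zeta\in\xi+\fn$ vanishes at $x$. Since $T$ is abelian, $\zeta_M$ vanishes on all of $C$. Every zero of $\zeta_M$ is critical for $\Phi^\xi$, so $C$ is a component of the zero set of $\zeta_M$. Thus $\zeta$ acts with non-zero weights on the negative normal bundle of $C$, and in particular orients it. We have $H_\fk(C)=H_\fn(C)[u]$, where $u$ is the coordinate along $\zeta$. The equivariant Euler class $e$ of the negative bundle is a polynomial in $u$ whose leading coefficient is a non-zero real number. Hence $e$ is not a zero divisor.

Now let $M_-\subset M_+$ be the sublevel sets just below and above a critical value. By the Thom isomorphism, a class in $H_\fk(M_+)$ that vanishes on $M_-$ comes from classes $b\in H_\fk(C)$ on the critical manifolds at this level. Its restriction to $C$ is $be$. If these restrictions vanish, then each $b$ is zero, and so is the class. Induction on the critical values finishes the proof.
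\end{proof}

We can now prove the positive half of Theorem \ref{main1}.

\begin{thm}\label{formality}
Let a compact connected Lie group $G$ act in a Hamiltonian fashion on a compact transversely symplectic foliation of Lefschetz type $(p,q)$. Assume that $q\le p$, or that $G$ is semisimple and $q\le p+2$. Then \eqref{ss} degenerates, and the action is equivariantly formal.

If the action is clean, \eqref{inj} is not needed on $H^1$. If it is clean with an abelian null ideal, \eqref{inj} is needed only on the part of $K$ of degree at least two.
\end{thm}

\begin{proof}
Call $a\in H^j$ \emph{primitive} if $j\le q$ and $L^{q-j+1}a=0$. We claim that the primitive classes generate $H$ over $\R[L]$. For $j>q$, \eqref{surj} gives $H^j=LH^{j-2}$. For $j\le q$ and $a\in H^j$, it gives $b\in H^{j-2}$ with $L^{q-j+1}a=L^{q-j+2}b$, and then $a-Lb$ is primitive. The claim follows by induction on $j$.

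Suppose that \eqref{ss} does not degenerate, and take $r$ and $D$ from Lemma \ref{first}. We have $r\ge1$, and $r\ge2$ if $G$ is semisimple. In both cases
\[
2r-1\ge q-p+1.
\]
Let $a\in H^j$ be primitive, and put $k=p-j+2r-1$. Then $Da\in H^{p-k}$ and $k\ge q-j+1\ge1$. Hence
\[
L^kDa=DL^ka=0.
\]
If $k\ge p$, then $Da=0$ by Lemma \ref{image} a). If $k<p$, then $Da=0$ by \eqref{inj}. So $D$ kills the primitive classes. As it commutes with $L$, it is zero, which is a contradiction.

Condition \eqref{inj} was applied only to classes in the image of $D$. The last two assertions therefore follow from Lemma \ref{image} b) and c).
\end{proof}

\begin{cor}\label{PD}
Suppose that the action is clean with an abelian null ideal $\fn$, and that $[\omega]^n\ne0$ in $H_\fn(M)$. If $H^{2n}=\R[\omega]^n$ and the product $H^j\times H^{2n-j}\to H^{2n}$ is non-degenerate for all $j$, then the action is equivariantly formal.
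\end{cor}

\begin{proof}
The graded ideal $K$ is zero in degree $2n$, so $K=0$ by non-degeneracy. Apply Theorem \ref{formality} with $p=q=2n$.
\end{proof}

The condition $[\omega]^n\neq0$ in $H_\fn(M)$ holds on every closed symplectic or co-symplectic manifold. Example \ref{cosym} shows that the duality hypothesis cannot be omitted.

\begin{rem}\label{riem}
If $\F$ is Riemannian, we may average a transverse metric over $G$. The Kirwan injectivity theorem of \cite{LW24} then says that $H_{\R\xi}(M,\F)$ injects into the equivariant basic cohomology of the critical set of $\Phi^\xi$. So the forms $\beta$ of Lemma \ref{first} are exact in $\Omega(M,\F)$, and the action is equivariantly formal. Our counterexamples are thus necessarily non-Riemannian.
\end{rem}

We turn to canonical extensions. Suppose that, for some integer $c\ge1$,
\begin{equation}\label{centre}
L^k:H^{c-k}\to H^{c+k}\quad\text{is bijective for all }k>0.
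\end{equation}
Let $h$ act on $H^j$ as the scalar $c-j$. There is a unique operator $\Lambda$ of degree $-2$ on $H$ with $[\Lambda,L]=h$, and these three operators define a representation of $\mathfrak{sl}_2$. We extend them $R$-linearly to $R\otimes H$. Let $\widetilde L$ denote multiplication by $\omega+\Phi$, on $\Omega_G$ or on $H_G$. Call an isomorphism of graded $R$-modules $\Psi:R\otimes H\to H_G$ \emph{admissible} if $\Psi(1\otimes a)$ maps to $a$ in $H$ for all $a$.

\begin{thm}\label{canonical}
If \eqref{centre} holds, there is a unique admissible isomorphism $\Psi$ such that
\begin{equation}\label{normal}
[\Lambda,\Psi^{-1}\widetilde L\Psi]=h.
\end{equation}
It depends only on the foliation, the action and the class $[\omega]\in H^2$. If $c=n$, it is the inverse of the canonical isomorphism of \cite[Theorem 1.1]{LY16}.
\end{thm}

\begin{proof}
Admissible isomorphisms exist by Theorem \ref{formality}. Write $\End^j$ for the space of endomorphisms of $H$ of degree $j$. For admissible $\Psi$ there is a finite expansion
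\[
\Psi^{-1}\widetilde L\Psi=L+\sum_{r\ge1}A_r,\qquad A_r\in R_r\otimes\End^{2-2r},
\]
and \eqref{normal} says that $[\Lambda,A_r]=0$ for all $r$. The other admissible isomorphisms are the maps $\Psi\circ(1+\sum_{r\ge1}B_r)$ with $B_r\in R_r\otimes\End^{-2r}$. If $B_i=0$ for $i<r$, such a change leaves $A_i$ fixed for $i<r$ and replaces $A_r$ by $A_r+[L,B_r]$.

As a representation of $\mathfrak{sl}_2$, $H$ is a finite sum of terms $V\otimes E$, with $V$ finite-dimensional and irreducible and $E$ trivial. The same is then true of $\End(H)$, where the weight is the degree up to sign. Hence $B\mapsto[\Lambda,[L,B]]$ is bijective on $\End^{-2r}$ for $r\ge1$. The equations $[\Lambda,A_r]=0$ can therefore be solved successively, and the solution is unique.

The kernel of $H^2_G\to H^2$ is $R_1$. So another choice of $(\omega,\Phi)$ with the same class $[\omega]$ changes $\widetilde L$ by an element of $R_1$. This does not affect \eqref{normal}.

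Now let $c=n$. Let $\Lambda_0$ be contraction with the transverse Poisson bivector, normalized so that $[\Lambda_0,\omega\wedge\cdot\,]=h_0$, where $h_0$ is multiplication by $n-j$ on basic $j$-forms. Up to sign, the symplectic codifferential is $\delta=[\Lambda_0,d]$. It commutes with $\Lambda_0$ and anticommutes with $d_G$. Call an element of $\Omega_G$ \emph{harmonic} if it is killed by $d_G$ and $\delta$. The isomorphism of \cite[Section 3]{LY16} is the composite of the natural isomorphisms
\[
H_G\xleftarrow{\ \cong\ }H(\ker\delta,d_G)\xrightarrow{\ \cong\ }H(\Omega_G,\delta)=R\otimes H(\Omega(M,\F),\delta)\cong R\otimes H,
\]
the last of which is given by harmonic representatives. Its inverse $\Psi'$ is admissible. The operators $\Lambda_0$ and $h_0$ act on $\delta$-homology and do not involve the polynomial factor. So they induce operators $1\otimes\Lambda'$ and $h$ on $R\otimes H$. Note also that $\Lambda_0$ preserves harmonic elements.

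On $\Omega_G$ we have $[\Lambda_0,d_G]=\delta$, $[\Lambda_0,\widetilde L]=h_0$ and $[d_G,\widetilde L]=0$. The Jacobi identity gives $[\delta,\widetilde L]=[h_0,d_G]$. Let $\alpha$ be harmonic. Then $h_0\alpha$ is $\delta$-closed, so $h_0\alpha=\alpha'+\delta\beta$ with $\alpha'$ harmonic. It follows that
\[
\delta\widetilde L\alpha=-d_Gh_0\alpha=\delta d_G\beta.
\]
Thus $\gamma=\widetilde L\alpha-d_G\beta$ is a harmonic representative of $\widetilde L[\alpha]$. We compute
\[
\Lambda_0\gamma=\widetilde L\Lambda_0\alpha+h_0\alpha-\delta\beta-d_G\Lambda_0\beta
=\widetilde L\Lambda_0\alpha+\alpha'-d_G\Lambda_0\beta.
\]
In cohomology this reads $[1\otimes\Lambda',(\Psi')^{-1}\widetilde L\Psi']=h$. The part of polynomial degree zero is $[\Lambda',L]=h$, so $\Lambda'=\Lambda$. Hence $\Psi'$ satisfies \eqref{normal}, and $\Psi'=\Psi$.
\end{proof}

\section{Transversely symplectic flows modelled on singular spaces}\label{surgery}

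This section contains the two constructions from which the counterexamples are built.

\subsection{Collapsing a Lagrangian submanifold}
Let $m\ge1$ and $Z=S^{m-1}\times\R/\Z$. Let $G$ act on $Z$ through a homomorphism $\chi:G\to O(m)\times\R/\Z$. Let $(X,\sigma)$ be a closed, possibly disconnected, symplectic $2m$-manifold with a Hamiltonian $G$-action. Suppose that $Z_1,\dots,Z_l\subset X$ are disjoint invariant Lagrangian submanifolds, each equivariantly diffeomorphic to $Z$. Assume that the moment map is constant on each $Z_i$; this is automatic for $m\ge2$.

Put $X^\circ=X\setminus\bigcup Z_i$. Let $\B\subset\Omega(X)$ be the algebra of forms that agree with a constant function on a neighbourhood of each $Z_i$. In positive degrees, $\B$ consists of the compactly supported forms on $X^\circ$. Its cohomology is that of the space obtained by collapsing each $Z_i$ to a point, and is finite-dimensional. We assume that this space is connected.

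\begin{thm}\label{collapse}
There is a closed connected $(2m+1)$-manifold $M$, with a transversely symplectic flow $(\F,\omega)$ and a Hamiltonian $G$-action, that has the following properties.
\begin{itemize}
\item[a)] $M$ contains $X^\circ\times S^1$ as a dense open subset, on which the form, the action and the moment map come from $X^\circ$.
\item[b)] The elements of $\B$ extend to basic forms on $M$, and this gives an isomorphism $H(\B)\cong H(M,\F)$. The natural map $H(\B)\to H(X)$ sends $[\omega]$ to $[\sigma]$.
\item[c)] If $\chi$ takes values in $O(m)$, the action on $M$ is leafwise nontangent.
\end{itemize}
\end{thm}

\begin{proof}
The construction takes place near each $Z_i$ separately, so we describe it for one submanifold $Z$.

\textbf{Step 1) The local model.} On $V=\R^m\times\R^m$, with points $(z,w)$, put
\[
\lambda=\langle w,dz\rangle,\qquad \rho=|z|\,|w|.
\]
The group $O(m)\times\R$ acts by $(A,c)(z,w)=(e^cAz,e^{-c}Aw)$ and preserves $\lambda$ and $\rho$. Writing $z=e^sx$ with $x\in S^{m-1}$ identifies $T^*Z$ with $\{z\ne0\}/\Z$. Here $\lambda$ becomes the canonical $1$-form and $\rho$ the length of a covector.

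By the equivariant form of Weinstein's neighbourhood theorem \cite{We71}, there is $0<\epsilon<1/2$ such that the closed disc bundle $\{\rho\le\epsilon\}$ in $(T^*Z,d\lambda)$ embeds symplectically and equivariantly in $X$, with zero section $Z$. Let $U$ be its interior. Define subsets of $V$ by
\[
W=\{\rho<\epsilon\},\qquad W^\circ=\{0<\rho<\epsilon\}.
\]
Then $U\setminus Z=W^\circ/\Z$. Consider the hypersurface
\[
\widetilde P=\bigl\{(z,w,t,y)\in W\times\R^2 \bigm| e^{-2t}|z|^2+e^{2t}|w|^2+y^2=1\bigr\}.
\]
Let $(A,c)$ act on it as above on $(z,w)$, and by $(t,y)\mapsto(t+c,y)$. Put $P=\widetilde P/\Z$. The coordinates $(e^{-t}z,e^tw,y;t)$ identify $P$ with the open subset $\{\rho<\epsilon\}$ of $S^{2m}\times\R/\Z$. In particular $\rho:P\to[0,\epsilon)$ is proper.

The projection $\pi:\widetilde P\to W$ is a surjective submersion. Indeed, for fixed $(z,w)$ the defining function is unbounded above, and its infimum and its only possible critical value in $(t,y)$ both equal $2\rho<1$. Hence $\pi^*d\lambda$ descends to a closed $2$-form of rank $2m$ on $P$.

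\textbf{Step 2) Gluing.} Over $W^\circ$ put $\vartheta=t-\frac12\log(|z|/|w|)$. The functions $\vartheta$ and $y$ are invariant under $O(m)\times\R$. The fibre of $\pi$ is the convex curve
\[
2\rho\cosh2\vartheta+y^2=1,
\]
which encloses the origin of the $(\vartheta,y)$-plane. Radial projection in this plane gives an equivariant diffeomorphism from $\{\rho>0\}\subset P$ onto $(U\setminus Z)\times S^1$. Use it to form
\[
M=P\cup(X^\circ\times S^1).
\]
Extend $\rho$ continuously by the value $\epsilon$ outside $P$. This function separates the points lying only in the first piece from those lying only in the second, so $M$ is Hausdorff. It is the union of the compact sets $\{\rho\le\epsilon/2\}$ and $\{\rho\ge\epsilon/2\}$. The $2$-forms and the $G$-actions on the two pieces agree on the overlap.

On $U$ the moment map is $\Phi^\xi=\Phi^\xi(Z)-\iota(\xi)\lambda$. The function $\iota(\xi)\lambda$ is a $\Z$-invariant quadratic polynomial on $V$, so $\Phi$ extends smoothly over $P$. By density, the extension is an equivariant moment map. This proves a).

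At a point of $P$, the field $\xi_M$ is tangent to $\F$ exactly when $\xi_V$ vanishes at $(z,w)$. If $\chi$ takes values in $O(m)$, the action fixes $t$ and $y$, so $\xi_M$ then vanishes. The same conclusion is clear on $X^\circ\times S^1$. This proves c).

\textbf{Step 3) Basic cohomology.} The basic forms on $P$ are precisely the pullbacks of the $\Z$-invariant forms on $W$. To see this, lift a basic form to $\widetilde P$. It descends over $W^\circ$, where the fibres of $\pi$ are connected. Its pullbacks by local sections of $\pi$ are local smooth extensions of the descended form. Since $W^\circ$ is dense, they fit together to a $\Z$-invariant form on $W$, whose pullback is the given form. The same applies to $W_a=\{\rho<a\}$ for any $0<a\le\epsilon$.

The basic forms on $X^\circ\times S^1$ are the forms on $X^\circ$. So $\B$ is identified with the algebra of basic forms that are constant functions on some set $\{\rho<a\}\subset M$. Let $\kappa=\kappa(\rho)$ be a cut-off function, equal to $1$ near $\rho=0$ and supported in $\{\rho<a\}$. It is smooth and basic. Multiplication by such functions shows that
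\[
\Omega(M,\F)/\B=\varinjlim_{a\to0}\ \Omega(W_a)^{\Z}/\R .
\]
Each $W_a$ is star-shaped. The radial homotopy operator of the Poincar\'e lemma commutes with the linear action of $\Z$. Hence the right-hand side is acyclic, and $H(\B)\cong H(M,\F)$. In particular $M$ is connected. Finally, $\omega-d(\kappa\lambda)$ belongs to $\B$, and as a form on $X$ it equals $\sigma-d(\kappa\lambda)$. This proves b).
\end{proof}

\begin{lem}\label{strings}
In Theorem \ref{collapse}, assume that $m\ge2$, that $l=1$, and that the inclusion $Z\to X$ is null-homotopic. Then there is an exact sequence of graded $\R[L]$-modules
\[
0\to[2,2]\oplus[m,m]\oplus[m+1,m+1]\to H(M,\F)\to H(X)\to0.
\]
The first summand is spanned by the class of $\beta=d\kappa\wedge ds$. If $G\subset O(m)$ acts simply transitively on $S^{m-1}$, then $\beta$ defines a non-zero torsion class in $H_G(M,\F)$.
\end{lem}

\begin{proof}
For $j>0$ we have $H^j(\B)=H^j(X,Z)$. The long exact sequence of the pair shows that $H(\B)\to H(X)$ is onto, with kernel $\widetilde H^{*-1}(Z)$. The kernel is represented by the forms $d\kappa\wedge\eta$, where $\eta$ is a closed form on $Z$ pulled back to $U$. The support of $\kappa$ can be taken arbitrarily close to $Z$, so these classes are killed by every class of positive degree. This gives the exact sequence.

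If $G\subset O(m)$, it preserves $\rho$ and $s$. So $\beta$ is $d_G$-closed, and it is non-zero in $H_G$ because it is non-zero in $H$. If $G$ acts simply transitively on $S^{m-1}$, then $H_G(S^{m-1})=\R$. A non-zero $f\in R_2$ is therefore equal to $d_G\gamma$ for some equivariant form $\gamma$ on $S^{m-1}$. Pull $\gamma$ back to $U$. The form $\gamma\wedge\beta$ has compact support in $U\setminus Z$, and $f\beta=d_G(\gamma\wedge\beta)$.
\end{proof}

\subsection{Induction from a circle}
We pass from the circle to other groups by minimal coupling over a coadjoint orbit (cf.\ \cite{GLS96}).

\begin{lem}\label{induction}
Let $(N,\F_N,\omega_N)$ be a compact transversely symplectic flow with finite-dimensional basic cohomology. Suppose that it has a Hamiltonian circle action whose equivariant basic cohomology has torsion. Let $G$ be a non-trivial compact connected Lie group, and let a maximal torus $T$ act on $N$ through a surjection $T\to S^1$.

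Then $M=G\times_TN$ carries a transversely symplectic flow with finite-dimensional basic cohomology, the $G$-action is Hamiltonian, and $H_G(M,\F)$ has torsion. If the action on $N$ is leafwise nontangent, so is the action on $M$.
\end{lem}

\begin{proof}
Add a constant to the moment map $\Phi_N:N\to\ft^*$ so that its image lies in an open Weyl chamber. Let $\Theta$ be the $\ft$-component of the left-invariant Maurer--Cartan form of $G$. The form $\omega_N-d\langle\Phi_N,\Theta\rangle$ on $G\times N$ is invariant and horizontal for the action $t(g,x)=(gt^{-1},tx)$. It descends to a closed $G$-invariant form $\omega$ on $M$, with moment map $[g,x]\mapsto\mathrm{Ad}^*_g\Phi_N(x)$.

The tangent space at $[1,x]$ is $\ft^\perp\oplus T_xN$. On it, $\omega$ is the direct sum of the non-degenerate form $\langle\Phi_N(x),[\cdot,\cdot]\rangle$ and of $\omega_N$. So $\omega$ has constant rank, and its leaves are those of $\F_N$ in the fibres of $M\to G/T$. An element of $\fg$ tangent to the leaf at $[1,x]$ lies in $\ft$, which gives the last assertion. Finite dimensionality follows from the Mayer--Vietoris argument for a finite good cover of $G/T$.

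Foliate $G\times N$ by the sets $\{g\}\times(\text{leaf})$. The commuting free actions of $G$ and $T$ have connection forms pulled back from $G$, and these are basic for this foliation. Cartan's theorem \cite[Chapter 5]{GS99}, applied to each factor, gives isomorphisms of $R$-modules
\[
H_G(M,\F)\cong H_{G\times T}(G\times N,\F_N)\cong H_T(N,\F_N).
\]
The right-hand side is a polynomial extension of $H_{S^1}(N,\F_N)$. So it has a non-zero element killed by some non-zero $f\in S(\ft^*)$. This element is also killed by the product of the Weyl conjugates of $f$, which is a non-zero element of $R$.
\end{proof}

\section{Examples and sharpness of the Lefschetz range}\label{examples}

We first give two elementary examples, which show that equivariant formality already fails in contact and co-symplectic geometry. Both exploit the scarcity of forms invariant under a shear, a known source of infinite-dimensional basic cohomology (see \cite{CR17}).

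\begin{ex}[A contact manifold]
On $(\R/2\pi\Z)^3$ take the contact form $\eta=\cos t\,dx+\sin t\,dy$, and put $\omega=d\eta$. Translation in $x$ is Hamiltonian, with moment map $-\cos t$. The form $\alpha=(\sin t)\,\omega$ is closed, basic and invariant, and $\iota(\partial_x)\alpha=\sin^2t\,dt$ is not exact. By Lemma \ref{test}, the action is not equivariantly formal.
\end{ex}

\begin{ex}[A clean action on a co-symplectic manifold]\label{cosym}
Give $S^2\times(\R/2\pi\Z)^2$ the form $d\theta\wedge d\nu+dx\wedge dy$, where $\theta$ is the longitude and $\nu\in[-1,1]$ the height on $S^2$. Choose a smooth function $f$ with $f=0$ on $[-\frac12,\frac12]$ and $f(\pm1)\ne0$. Let $\varphi$ be the time-one map of the Hamiltonian $f(\nu)\cos y$. Its mapping torus is co-symplectic, and the basic forms are the $\varphi$-invariant forms on the fibre. Rotation of $S^2$ induces a leafwise nontangent Hamiltonian action.

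Let $g$ be supported in $(-\frac12,\frac12)$, with integral one. Then $\alpha=d\theta\wedge g(\nu)\,d\nu\wedge dx$ is closed, basic and invariant. Suppose that $\iota(\partial_\theta)\alpha=d\gamma$ with $\gamma$ basic. The two circles $\{\nu=\pm1,\ y=0\}$ are fixed by $\varphi$, and along them $d\varphi$ adds to $\partial_y$ a non-zero multiple of $\partial_x$. So $\gamma(\partial_x)=0$ on both circles. They bound the product of a meridian with the circle $\{y=0\}$, on which $d\gamma$ has integral $\pm2\pi$. This contradicts Stokes' theorem. By Lemma \ref{test}, the action is not equivariantly formal.
\end{ex}

Next we apply Theorem \ref{collapse} to obtain flows $M_m$ of codimension $2m$, for $1\le m\le4$, with finite-dimensional basic cohomology.

\begin{ex}[The flow $M_1$]\label{M1}
Let $X$ be the disjoint union of two copies of $S^2$, with the rotation action. Let $Z_\pm$ be the union of the two circles at height $\nu=\pm\frac12$. Theorem \ref{collapse} with $m=1$ gives a flow $M_1$ on a closed $3$-manifold.

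With $g$ as above, let $\alpha$ be $d\theta\wedge g(\nu)\,d\nu$ on the first sphere and zero on the second. Between the heights $-\frac12$ and $\frac12$, a primitive of $\iota(\partial_\theta)\alpha$ increases by one on the first sphere and is constant on the second. It therefore cannot lie in $\B$. By Lemma \ref{test}, $H_{S^1}(M_1,\F)$ has torsion. Since $[\omega]\neq0$, the module $H(M_1,\F)$ is the sum of $[0,2]$ and of copies of $[1,1]$ and $[2,2]$.
\end{ex}

\begin{ex}[The flow $M_2$]\label{M2}
Let $X=S^2\times S^2$, let $Z$ be the product of the equators, and let $G=SO(2)$ rotate the first factor. Theorem \ref{collapse} gives a leafwise nontangent action on a closed $5$-manifold $M_2$. By Lemma \ref{strings}, its basic Betti numbers are
\[
1,\ 0,\ 4,\ 1,\ 1,
\]
the class $[\omega]^2$ is non-zero, and $H_{S^1}(M_2,\F)$ has torsion. The transverse hard Lefschetz property fails only through the one-dimensional cokernel of $L:H^1\to H^3$.
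\end{ex}

\begin{ex}[The flows $M_3$ and $M_4$]\label{M4}
Let $\gamma:\R/\Z\to\C$ parametrize a circle in the right half of the unit disc. Then $(x,s)\mapsto\gamma(s)x$ is an $O(m)$-equivariant Lagrangian embedding of $Z$ in the unit ball of $\C^m$. The ball embeds symplectically and $U(m)$-equivariantly in $X=\CP^m$. Theorem \ref{collapse} gives a flow $M_m$ with a leafwise nontangent action of $SO(m)$. By Lemma \ref{strings}, it has type $(2,m+1)$.

For $m=3$, Theorem \ref{formality} shows that the action of $SO(3)$ is equivariantly formal. This flow does not have the transverse hard Lefschetz property. It is not Riemannian either, since the closed leaves $z=w=0$ have hyperbolic holonomy. For $m=4$, the subgroup $SU(2)\subset SO(4)$ acts simply transitively on $S^3$, so $H_{SU(2)}(M_4,\F)$ has torsion.
\end{ex}

We are ready to prove the negative results.

\begin{thm}\label{everyG}
Every non-trivial compact connected Lie group has a leafwise nontangent Hamiltonian action that is not equivariantly formal, on a compact transversely symplectic flow with finite-dimensional basic cohomology.
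\end{thm}

\begin{proof}
Apply Lemma \ref{induction} to $M_2$.
\end{proof}

\begin{thm}\label{sharp}
For every $p\ge1$ there are a Hamiltonian $S^1$-action on a compact flow of type $(p,p+1)$ and a Hamiltonian $SU(2)$-action on a compact flow of type $(p,p+3)$, neither of which is equivariantly formal. The basic cohomology is finite-dimensional, and for $p\ge2$ the actions are leafwise nontangent.
\end{thm}

\begin{proof}
For $p=1$ take $M_1$ and $SU(2)\times_TM_1$. They have codimensions $2$ and $4$, and hence types $(1,2)$ and $(1,4)$.

For $p\ge2$ take $M_2\times\CP^{p-2}$ and $M_4\times\CP^{p-2}$, with the trivial action on the second factor. By Lemma \ref{strings}, the basic cohomology is an iterated extension of strings. Their centres lie between $p$ and $p+1$ in the first case, and between $p$ and $p+3$ in the second. The torsion classes remain non-zero on the products, as restriction to a fibre shows.
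\end{proof}

Since type $(p,q)$ implies type $(p,q+1)$, Theorems \ref{formality} and \ref{sharp} together prove Theorem \ref{main1}. They also determine the codimensions in which no Lefschetz hypothesis is needed.

\begin{cor}
In codimension two, a Hamiltonian action is equivariantly formal if it is clean or the group is semisimple. In codimension four, it is equivariantly formal if it is clean and the group is semisimple. None of these hypotheses can be omitted, and the codimensions cannot be raised.
\end{cor}

\begin{proof}
Apply Theorem \ref{formality} with $(p,q)$ equal to $(2,2)$, $(1,2)$ and $(2,4)$ respectively. The counterexamples are $M_1$ in codimension two, $M_2$ and $SU(2)\times_TM_1$ in codimension four, and $SU(2)\times_TM_2$ in codimension six. Their products with projective spaces cover the higher codimensions.
\end{proof}

To show that no single Lefschetz map can be omitted, we need a symmetry of $M_2$.

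\begin{lem}\label{involution}
The flow $M_2$ can be constructed so that it has a free involution $\tau$ that preserves $\omega$ and $\Phi$, commutes with the circle action, and acts as $-1$ on $H^3(M_2,\F)$.
\end{lem}

\begin{proof}
Identify $\R^2$ with $\C$, and write $z=e^{s+i\theta}$ and $\zeta=\bar zw=\mu+i\nu$. Then $\lambda=\nu\,d\theta+\mu\,ds$ and $\rho=|\zeta|$. Use $(\theta,\nu)$ and $(s,\mu)$, with $|\nu|,|\mu|\le1$, as cylindrical coordinates on the two factors of $X$. This fixes the neighbourhood $U$ of $Z=\{\zeta=0\}$.

The involution $(z,w)\mapsto(iw,-iz)$ of $V$ preserves $d\lambda$, commutes with $SO(2)$ and reverses the action of $\R$. Where $\zeta\neq0$ it is given by
\[
(\theta,\nu,s,\mu)\longmapsto\bigl(\theta+\arg\zeta+\tfrac\pi2,\ \nu,\ \log|\zeta|-s,\ -\mu\bigr).
\]
This formula composes a half-turn of the second sphere with rotations of both spheres through angles that depend smoothly on the heights $(\mu,\nu)\neq0$. So it defines a symplectic involution of $X^\circ$, which preserves $\nu$.

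Let $\tau$ act on $X^\circ\times S^1$ by this involution and the antipodal map, and on $P$ by
\[
(z,w,t,y)\mapsto(iw,-iz,-t,-y).
\]
The two definitions agree, since the second sends $(\vartheta,y)$ to $(-\vartheta,-y)$. There are no fixed points with $\rho>0$. A fixed point with $\rho=0$ would have $z=w=0$ and $y=0$, which is impossible on $P$.

The space $H^3(M_2,\F)=H^3_c(X^\circ)$ is spanned by $d\theta\wedge d\kappa\wedge ds$. This form pairs non-trivially with the closed form $d\arg\zeta$. Since $\tau$ preserves the orientation of $X^\circ$ and reverses $d\arg\zeta$, it acts as $-1$ on $H^3$.
\end{proof}

\begin{thm}\label{onemap}
Let $1\le k\le n$. There is a compact transversely symplectic flow of codimension $2n$, with finite-dimensional basic cohomology, such that
\begin{itemize}
\item[a)] $L^j:H^{n-j}\to H^{n+j}$ is bijective for $j\ne k$ and injective for $j=k$;
\item[b)] it has a Hamiltonian circle action that is not equivariantly formal, and that is leafwise nontangent if $k<n$.
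\end{itemize}
\end{thm}

\begin{proof}
Property a) holds whenever $H$ is a sum of strings with centre $n$ and copies of $[n-k+2,n+k]$. For $k=n$ this is the case for $M_1\times\CP^{n-1}$, by Example \ref{M1}.

For $k<n$ put $i=n-k-1$. Let $F\subset\CP^{i+1}$ be the Fermat hypersurface of degree $2i+2$, with the involution $x_0\mapsto-x_0$. Outside degree $i$, the cohomology of $F$ is spanned by powers of the hyperplane class. So its anti-invariant part $E$ lies in degree $i$. Moreover $E\ne0$. For $i=0$, the involution exchanges the two points of $F$. For $i>0$, the residue with numerator $x_1^i$ is a non-zero anti-invariant holomorphic $i$-form.

Put $Y=F\times\CP^{k-1}$, with the trivial circle action and the involution of the first factor. Define
\[
M=(M_2\times Y)/\Z_2,
\]
where $\Z_2$ acts diagonally. By Lemma \ref{involution}, this is a closed connected manifold with a transversely symplectic flow of codimension $2n$ and a leafwise nontangent Hamiltonian circle action. Its basic cohomology is the invariant part of $H(M_2,\F)\otimes H(Y)$, namely
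\[
\bigl(H^{\mathrm{even}}(M_2,\F)\otimes H(Y)\bigr)^{\Z_2}\ \oplus\ \bigl(H^3(M_2,\F)\otimes E\otimes H(\CP^{k-1})\bigr).
\]
The first summand is a sum of strings with centre $n$. The second is a sum of copies of $[i+3,i+2k+1]=[n-k+2,n+k]$. This proves a).

On $M_2$ let $\beta=d\kappa\wedge ds$ and $\alpha=d\theta\wedge\beta$. Contraction with the generator $\xi$ acts on the cohomology of invariant basic forms, which is $H(M_2,\F)$. It commutes with $\tau$ and sends $[\alpha]$ to $[\beta]\neq0$. Hence $\tau^*[\beta]=-[\beta]$. Let $\eta$ be a closed anti-invariant form on $F$ that represents a non-zero class in $E$. Then $(\alpha-\tau^*\alpha)\wedge\eta$ descends to a closed invariant basic form on $M$. Its contraction with $\xi$ represents $2[\beta]\otimes[\eta]\ne0$. Lemma \ref{test} now gives b).
\end{proof}

In Theorem \ref{onemap} all the Lefschetz maps are injective. Our last example shows that surjectivity of all of them is not sufficient either. It also shows that the centre $c$ in \eqref{centre} can be smaller than $n$.

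\begin{ex}[Raising the codimension]
Let $\Gamma\subset SL(2,\R)$ be a torsion-free cocompact lattice. View the hyperbolic plane $\mathbb H$ as the space of Euclidean norms $|\cdot|_x$ of determinant one on $\R^2$, and put
\[
Q=\bigl\{(v,x,y)\in\R^2\times\mathbb H\times\R\bigm| |v|_x^2+y^2=1\bigr\}/\Gamma .
\]
This is a sphere bundle over a closed surface. Before passing to the quotient, the projection to $v$ is a surjective submersion. Its fibre over $v\ne0$ is the double of a horoball, and so is connected. The area form of $\R^2$ therefore defines a transversely symplectic foliation on $Q$.

As in Step 3 of the proof of Theorem \ref{collapse}, the basic forms on $M\times Q$ are the $\Gamma$-invariant basic forms on $M\times\R^2$. The radial homotopy of $\R^2$ shows that pullback identifies the basic cohomology of $M\times Q$ with $H(M,\F)$, compatibly with $L$. Thus multiplying by $Q$ raises the codimension by two and preserves the Lefschetz type.

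If $M$ has the transverse hard Lefschetz property, then $M\times Q$ does not, but Theorems \ref{formality} and \ref{canonical} apply to every Hamiltonian action on it. On the other hand, $M_2\times Q$ has codimension six and all its Lefschetz maps $H^{3-j}\to H^{3+j}$ are surjective. By Lemma \ref{test}, its circle action is not equivariantly formal.
\end{ex}

\end{document}
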